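\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarkb}{Remark on the scope of the method}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title[A maximum principle proof of $H^{s,p}$ regularity]{A maximum principle proof of $H^{s,p}$ regularity for a class of nonlocal elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nowak's local and global $H^{s,p}$ regularity theorems for nonlocal elliptic equations with measurable translation invariant kernels. Each dyadic frequency block of the solution is bounded pointwise by comparison with an explicit barrier. No H\"older estimate, approximation lemma, level set iteration or earlier $L^p$ estimate for the operator is needed.
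\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic setting}
Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be open. This paper concerns the equation
\begin{equation}\label{eq}
L_Au+bu=\sum_{i=1}^m L_{D_i}g_i+f\quad\text{in }\Omega,
\end{equation}
where
$$L_Au(x)=2\,\mathrm{p.v.}\int_{\R^n}\frac{A(x,y)}{|x-y|^{n+2s}}(u(x)-u(y))\,dy .$$
We make the following standing assumptions. The coefficients $A$ and $D_i$ are measurable and symmetric in $(x,y)$, and there are constants $\lambda\ge1$, $\Lambda>0$ and a measurable function $a$ such that almost everywhere
\begin{equation}\label{ass}
A(x,y)=a(x-y),\qquad \lambda^{-1}\le a\le\lambda,\qquad \sum_{i=1}^m|D_i|\le\Lambda .
\end{equation}
Write $d\mu=|x-y|^{-n-2s}\,dy\,dx$. The bilinear form of $L_A$ and the $s$-gradient are
$$\E_A(u,\varphi)=\iint A(x,y)(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu,\qquad
\nabla^su(x)=\left(\int\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy\right)^{\frac12},$$
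and $\E_{D_i}$ is defined in the same way. A measurable function $u:\R^n\to\R$ lies in $H^s(\Omega|\R^n)$ if $u,\nabla^su\in L^2(\Omega)$. For $\Omega=\R^n$ this is the usual space $H^s(\R^n)$.

\begin{defin}
Let $b\in L^\infty(\Omega)$, $f\in L^2(\Omega)$ and $g_i\in H^s(\Omega|\R^n)$. A weak solution of \eqref{eq} is a function $u\in H^s(\Omega|\R^n)$ such that
\begin{equation}\label{weak}
\E_A(u,\varphi)=\sum_{i=1}^m\E_{D_i}(g_i,\varphi)+\int_\Omega(f-bu)\varphi\,dx
\end{equation}
for every $\varphi\in H^s(\Omega|\R^n)$ that vanishes outside $\Omega$.
\end{defin}

\subsection{Some previous results}
The $H^{s,p}$ regularity of weak solutions of \eqref{eq} for all $p>2$ is due to Nowak \cite{Nowak}, who adapted the method of Caffarelli and Peral \cite{CP}. On every ball, $u$ is approximated by the solution of a homogeneous Dirichlet problem. The $s$-gradient of that solution is bounded by means of the local boundedness theorem of \cite{DKP} and a $C^{s+\gamma}$ estimate obtained by adapting \cite{BLS}. A covering lemma and an iteration over level sets then give $\nabla^su\in L^p_{loc}$. This scheme was extended to nonlinear equations in \cite{Nowak2}. Recently Li, Wang and Zhou \cite{LWZ} simplified its level set step, in a setting with coefficients of small mean oscillation and a different right-hand side. Their proof still uses a H\"older estimate, approximation and a covering lemma. For H\"older continuous coefficients, see \cite{MSY}.

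On $\R^n$, the inequality $\|(-\Delta)^su\|_{L^p}\le C\|L_Au\|_{L^p}$ follows from the multiplier theorem of Ba\~nuelos and Bogdan \cite{BB}, which rests on martingale transforms. Dong and Kim \cite{DK} proved it through H\"older and mean oscillation estimates. Dong, Jung and Kim \cite{DJK} obtain the boundedness of such operators from a pointwise estimate on each Littlewood--Paley block, and quote the reverse inequality for translation invariant kernels from earlier work. None of the results mentioned in this subsection is used below.

\subsection{Main results}
For $p\in(2,\infty)$ put
$$p_\star=\max\left\{\frac{pn}{n+ps},\,2\right\}.$$
We give a new proof of the following two statements, which are Theorems 1.1 and 1.2 of \cite{Nowak}.

\begin{thm}[Local regularity]\label{local}
Let $\Omega$ be bounded and $2<p<\infty$. Suppose that $b\in L^\infty(\Omega)$, $f\in L^{p_\star}(\Omega)$ and $g_i\in H^s(\Omega|\R^n)\cap H^{s,p}(\R^n)$. Then every weak solution $u\in H^s(\Omega|\R^n)$ of \eqref{eq} lies in $H^{s,p}_{loc}(\Omega)\cap W^{s,p}_{loc}(\Omega)$.
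\end{thm}

\begin{remark}
We also recover the sharper form \cite[Theorem 7.1]{Nowak}, in which $\Omega$ is arbitrary and the hypotheses are local; see Theorem \ref{sharp}. The assumption $n>2s$ of \cite{Nowak} is not needed.
\end{remark}

\begin{thm}[Regularity on $\R^n$]\label{global}
Let $\Omega=\R^n$ and $2<p<\infty$. Suppose that $b\in L^\infty(\R^n)$, $f\in L^2(\R^n)\cap L^{p_\star}(\R^n)$ and $g_i\in H^s(\R^n)\cap H^{s,p}(\R^n)$. Then every weak solution $u\in H^s(\R^n)$ of \eqref{eq} lies in $H^{s,p}(\R^n)\cap W^{s,p}(\R^n)$.
\end{thm}

Apart from textbook measure theory and Fourier analysis, we quote only the maximal theorem, the Hardy--Littlewood--Sobolev inequality and three classical facts about the spaces $H^{s,p}(\R^n)$. They are stated in Theorems \ref{tools} and \ref{spaces}, and none of them involves an equation.

\subsection{Maximum principles for functions without low frequencies}
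The kernel of $L_A$ decays only polynomially, so it stays nonnegative when a small multiple of a Schwartz function $\theta$ is subtracted from it. Suppose that $\theta$ is even, $\int\theta=1$ and $\theta*w=0$. Then this subtraction gives
$$L_Aw=L'w+2cw,$$
where $c>0$ and $L'$ again has a nonnegative kernel. Because of the term $2cw$, the maximum principle bounds $|w|$ pointwise by an average of the right-hand side (Proposition \ref{key}). We apply this to each Littlewood--Paley block of the solution and sum by the Cauchy--Schwarz inequality (Theorem \ref{main}).

The local result then follows by multiplying with a cutoff function $\eta$. It is pointed out in \cite{Nowak} that cutoff arguments such as the one in \cite{BWZ} require additional information on $u$ outside $\Omega$. This does not happen here, because we leave the commutator in weak form. It then involves only the values of $u$ and $\nabla^su$ on the support of $\eta$.

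Several of the ideas have earlier sources. The observation that low frequencies can be altered so as to gain damping without losing positivity is due to D.~Li \cite{Li}, who applied it to the heat semigroup of the fractional Laplacian. A frequency localized maximum principle appears in \cite{WZ}, and related Besov estimates for stable-like operators in \cite{CZZ}. These works bound the norm of each block. For $H^{s,p}$ the blocks must be summed before integrating, and for this we combine Li's idea, applied to the kernel itself, with a weight of Bonforte and V\'azquez \cite{BV}. The summation is of the kind used to describe Triebel--Lizorkin spaces by differences, cf.\ \cite{KYZ}, and Lemma \ref{dual} is a familiar duality argument, cf.\ \cite{FS}.

\subsection{Some notation}
Integrals and the norms $\|\cdot\|_q$ are taken over $\R^n$ unless a set is indicated. The constant $C$ may change from line to line and never depends on the dyadic index $j$. For a function denoted by a Greek letter, a subscript $j\in\mathbb Z$ means dilation:
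$$\omega_j(x)=2^{jn}\omega(2^jx).$$
On Latin letters, subscripts are just indices. We also write $\delta_hw(x)=2w(x)-w(x+h)-w(x-h)$.

\section{Tools from real analysis}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For the following facts see Theorem 1 of Chapter I, Theorem 2 of Chapter III and Theorem 1 of Chapter V in \cite{Stein}.

\begin{thm}\label{tools}
Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] $\mathcal M$ is bounded on $L^q(\R^n)$. If $\omega\ge0$ is integrable, radial and nonincreasing in $|x|$, then $|\omega_j*\varphi|\le\|\omega\|_1\,\mathcal M\varphi$ for all $j$ and all $\varphi\in L^q(\R^n)$.
\item[(ii)] If $1<r<q$ and $\sigma=\frac nr-\frac nq$, then $\big\||\cdot|^{\sigma-n}*f\big\|_q\le C\|f\|_r$.
\end{enumerate}
\end{thm}

We work with two kernels of the type allowed in (i), namely
$$\rho(x)=(1+|x|^2)^{-\frac{n+2s}2},\qquad \kappa(x)=\frac{\min\{1,|x|\}}{|x|^{n+s}}.$$
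Splitting the sums at $2^j|x|=1$ into two geometric series, we find
\begin{equation}\label{sums}
\sum_{j\in\mathbb Z}\kappa_j(x)\le C|x|^{-n},\qquad \sum_{j\in\mathbb Z}2^{-j\sigma}\rho_j(x)\le C|x|^{\sigma-n}\quad(0<\sigma\le s).
\end{equation}

\begin{lem}\label{dual}
Let $\omega\in\{\rho,\kappa\}$ and $1<q<\infty$. For measurable $G_j\ge0$ we have
$$\Big\|\sum_j\omega_j*G_j\Big\|_q\le C\Big\|\sum_jG_j\Big\|_q.$$
\end{lem}

\begin{proof}
If $\varphi\ge0$ and $\|\varphi\|_{q'}\le1$, then by Theorem \ref{tools}(i)
\[\int\varphi\sum_j\omega_j*G_j=\sum_j\int G_j\,(\omega_j*\varphi)\le C\int\mathcal M\varphi\sum_jG_j\le C\Big\|\sum_jG_j\Big\|_q.\qedhere\]
\end{proof}

\begin{lem}\label{diff}
Let $W=\rho_j$, or let $W=\rho_j*G$ with $G\ge0$. If $w\in C^1(\R^n)$ satisfies $|w|+2^{-j}|\nabla w|\le W$, then for all $x\neq y$
$$\frac{|w(x)-w(y)|}{|x-y|^{n+s}}\le C\,2^{js}\kappa_j(x-y)\,(W(x)+W(y)).$$
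\end{lem}

\begin{proof}
The claim says that $|w(x)-w(y)|\le C\min\{1,2^j|x-y|\}(W(x)+W(y))$. For $|x-y|\ge2^{-j}$ this is the triangle inequality. Since $\rho(\cdot+h)\le C\rho$ for $|h|\le1$, we have $W\le CW(x)$ on the ball of radius $2^{-j}$ around $x$. So the mean value theorem gives the remaining case.
\end{proof}

\section{Bessel potential spaces and the $s$-gradient}

\begin{defin}
Let $2\le p<\infty$. We put $H^{s,p}(\R^n)=(1-\Delta)^{-s/2}L^p(\R^n)$, and $W^{s,p}(\R^n)$ consists of all $u\in L^p(\R^n)$ with $\iint|u(x)-u(y)|^p|x-y|^{-n-sp}\,dy\,dx<\infty$. A function $u$ lies in $H^{s,p}_{loc}(\Omega)$ or $W^{s,p}_{loc}(\Omega)$ if $\eta u$ lies in the corresponding space on $\R^n$ for every $\eta\in C_c^\infty(\Omega)$. Finally, $H^{s,p}_{loc}(\Omega|\R^n)$ consists of all measurable $u:\R^n\to\R$ with $u,\nabla^su\in L^p_{loc}(\Omega)$. The index $p$ is omitted when $p=2$.
\end{defin}

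Part (i) of the next theorem is Stein's characterization \cite{Stein61}, and (iii) is Theorem 5 in Chapter V of \cite{Stein}. Part (ii) is the Sobolev embedding. It follows from Theorem \ref{tools}(ii), because the kernel of $(1-\Delta)^{-s/2}$ is at most $C|x|^{\sigma-n}$ for each $\sigma\in(0,s]$.

\begin{thm}\label{spaces}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(i)] $u\in H^{s,p}(\R^n)$ if and only if $u,\nabla^su\in L^p(\R^n)$.
\item[(ii)] If $p>2$, then $H^{s,p_\star}(\R^n)\subset L^p(\R^n)$.
\item[(iii)] $H^{s,p}(\R^n)\subset W^{s,p}(\R^n)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{cut}
We have $H^s_{loc}(\Omega|\R^n)\subset H^s_{loc}(\Omega)$, and for $2\le p<\infty$
$$H^s_{loc}(\Omega|\R^n)\cap H^{s,p}_{loc}(\Omega)\subset H^{s,p}_{loc}(\Omega|\R^n).$$
\end{lem}

\begin{proof}
Let $u\in H^s_{loc}(\Omega|\R^n)$ and let $\eta\in C_c^\infty(\Omega)$ have support $S$. The difference
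$$(\eta u)(x)-(\eta u)(y)=\eta(y)(u(x)-u(y))+u(x)(\eta(x)-\eta(y))$$
vanishes unless $x\in S$ or $y\in S$, and $\nabla^s\eta$ is bounded. Hence
$$\|\nabla^s(\eta u)\|_2^2\le2\int_S(\nabla^s(\eta u))^2\le C\int_S\big((\nabla^su)^2+u^2\big)<\infty,$$
which is the first inclusion.

Next, choose a point $x_0$ with $\nabla^su(x_0)<\infty$. As $\rho$ is integrable and $\rho(y)\le C|x_0-y|^{-n-2s}$, we get $\int u^2\rho<\infty$. Given a compact set $E\subset\Omega$, take $\eta=1$ on an $\varepsilon$-neighbourhood of $E$. For $x\in E$ and $|x-y|\ge\varepsilon$ we have $|x-y|^{-n-2s}\le C\rho(y)$. Therefore
$$(\nabla^su)^2\le(\nabla^s(\eta u))^2+Cu^2+C\int u^2\rho\qquad\text{on }E,$$
and the second inclusion follows from Theorem \ref{spaces}(i).
\end{proof}

\section{A pointwise estimate}

Put $K(h)=a(h)|h|^{-n-2s}$. Since $K$ is even, for $w\in C_b^2(\R^n)$ we have
$$L_Aw(x)=\int\delta_hw(x)\,K(h)\,dh .$$

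\subsection{The barrier}
The following estimate is essentially \cite[Lemma 2.1]{BV}.

\begin{lem}\label{barrier}
There is $C_0=C_0(n,s)$ such that $\int|\delta_h\rho(x)|\,|h|^{-n-2s}\,dh\le C_0\,\rho(x)$ for all $x\in\R^n$.
\end{lem}

\begin{proof}
Let $r=(1+|x|^2)^{1/2}\ge1$, so that $\rho(x)=r^{-n-2s}$. For $|h|\le r/2$, Taylor's formula gives $|\delta_h\rho(x)|\le C|h|^2r^{-2}\rho(x)$, so this region contributes at most $Cr^{-2s}\rho(x)$. The region $|h|>r/2$ contributes at most $Cr^{-2s}\rho(x)+Cr^{-n-2s}\|\rho\|_1\le C\rho(x)$.
\end{proof}

\subsection{The comparison argument}
Fix a real, even Schwartz function $\chi$ whose Fourier transform $\widehat\chi(\xi)=\int e^{-ix\cdot\xi}\chi(x)\,dx$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. The next result is the only place where the lower bound on $a$ is used.

\begin{prop}\label{key}
Let $j\in\mathbb Z$ and $0\le G\in L^1(\R^n)+L^\infty(\R^n)$. Suppose that $w\in C_b^2(\R^n)$ tends to $0$ at infinity and satisfies
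$$\chi_{j-2}*w=0,\qquad |L_Aw|\le\rho_j*G\qquad\text{in }\R^n.$$
Then $|w|\le C\,2^{-2js}\rho_j*G$ in $\R^n$, where $C=C(n,s,\lambda)$.
\end{prop}

\begin{proof}
Replacing $w$, $a$ and $G$ by $w(2^{-j}\cdot)$, $a(2^{-j}\cdot)$ and $2^{-2js}G(2^{-j}\cdot)$, we may assume that $j=0$. Since $\theta=\chi_{-2}$ is a Schwartz function, there is $c=c(n,s,\lambda)>0$ with $c|\theta(h)|\le\lambda^{-1}|h|^{-n-2s}$. By \eqref{ass}, the operator
$$L'w(x)=\int\delta_hw(x)\,(K(h)-c\theta(h))\,dh$$
has a kernel satisfying $0\le K(h)-c\theta(h)\le2\lambda|h|^{-n-2s}$. As $\theta$ is even, $\int\theta=1$ and $\theta*w=0$, we have $\int\delta_hw(x)\theta(h)\,dh=2w(x)$. Thus
\begin{equation}\label{damp}
L_Aw=L'w+2cw .
\end{equation}

Choose $R\ge1$ with $2\lambda C_0R^{-2s}\le c$, and put
$$\beta=\rho(\cdot/R),\qquad W=c^{-1}\beta*G .$$
Then $\rho\le\beta\le R^{n+2s}\rho$, and $W$ is nonnegative, bounded and continuous. By scaling, Lemma \ref{barrier} holds for $\beta$ with the constant $C_0R^{-2s}$. By Tonelli's theorem it holds for $W$ with the same constant. So the integral $L'W$ converges absolutely at every point, and $|L'W|\le cW$. Together with \eqref{damp}, this gives
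$$L'W+2cW\ge cW\ge\rho*G\ge L'w+2cw .$$
In other words, $V=w-W$ satisfies $L'V+2cV\le0$ everywhere.

Suppose that $V$ is positive somewhere. Since $V$ is continuous, $V\le w$ and $w$ tends to $0$ at infinity, $V$ attains a positive maximum at some point $x_0$. There $\delta_hV(x_0)\ge0$ for all $h$, so $L'V(x_0)+2cV(x_0)>0$, a contradiction. Hence $w\le W$. The same argument applies to $-w$, and so $|w|\le W\le c^{-1}R^{n+2s}\rho*G$.
\end{proof}

\section{Higher integrability of the $s$-gradient}

We now prove an estimate on $\R^n$ whose right-hand side is general enough to include the errors created by a cutoff. For a measurable function $F\ge0$ on $\R^n\times\R^n$, put
$$\mathcal NF(x)=\left(\int\frac{F(x,y)^2}{|x-y|^{n+2s}}\,dy\right)^{\frac12}.$$

\begin{thm}\label{main}
Let $2<p<\infty$ and $f\in L^{p_\star}(\R^n)$, and let $F\ge0$ be symmetric with $\mathcal NF\in L^p(\R^n)$. Suppose that $v\in H^s(\R^n)\cap L^p(\R^n)$ satisfies
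\begin{equation}\label{hyp}
|\E_A(v,\varphi)|\le\iint F(x,y)\,|\varphi(x)-\varphi(y)|\,d\mu+\int|f\varphi|
\end{equation}
for every real Schwartz function $\varphi$. Then $v\in H^{s,p}(\R^n)$, and with $C=C(n,s,\lambda,p)$ we have
$$\|\nabla^sv\|_p\le C\big(\|v\|_p+\|\mathcal NF\|_p+\|f\|_{p_\star}\big).$$
\end{thm}

\begin{proof}
\emph{Step 1: majorants built from the data.} Put $W_0=\rho*|v|$, and for $j\ge1$
$$F_j(x)=\int\frac{F(x,y)}{|x-y|^s}\,\kappa_j(x-y)\,dy,\qquad W_j=\rho_j*\big(F_j+2^{-js}|f|\big).$$
The Cauchy--Schwarz inequality and \eqref{sums} give
\begin{equation}\label{Fj}
\sum_{j\ge1}F_j(x)^2\le\|\kappa\|_1\int\frac{F(x,y)^2}{|x-y|^{2s}}\sum_{j\ge1}\kappa_j(x-y)\,dy\le C\,\mathcal NF(x)^2 .
\end{equation}
In particular, $F_j+2^{-js}|f|\in L^p+L^{p_\star}\subset L^1+L^\infty$. Let $\sigma=\frac n{p_\star}-\frac np\in(0,s]$. Using $(\rho_j*F_j)^2\le\|\rho\|_1\,\rho_j*F_j^2$, the inequality $2^{-js}\le2^{-j\sigma}$ and \eqref{sums}, we obtain
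$$\Big(\sum_{j\ge0}W_j^2\Big)^{\frac12}\le\rho*|v|+C\Big(\sum_{j\ge1}\rho_j*F_j^2\Big)^{\frac12}+C\,|\cdot|^{\sigma-n}*|f| .$$
We estimate the first term by Young's inequality, the second by Lemma \ref{dual} with $q=p/2$ and \eqref{Fj}, and the third by Theorem \ref{tools}(ii). The result is
\begin{equation}\label{Wj}
\Big\|\Big(\sum_{j\ge0}W_j^2\Big)^{\frac12}\Big\|_p\le C\big(\|v\|_p+\|\mathcal NF\|_p+\|f\|_{p_\star}\big).
\end{equation}

\emph{Step 2: a single block.} Let $\psi=\chi-\chi_{-1}$, $v_0=\chi*v$ and $v_j=\psi_j*v$ for $j\ge1$. We claim that
\begin{equation}\label{block}
|v_j|+2^{-j}|\nabla v_j|\le C\,2^{-js}W_j\qquad\text{for all }j\ge0 .
\end{equation}
For $j=0$ this holds because $|\chi|+|\nabla\chi|\le C\rho$. Let $j\ge1$, let $\zeta$ be one of the functions $\psi,\partial_1\psi,\dots,\partial_n\psi$, and put $w=\zeta_j*v$. Thus $w$ is $v_j$ or a component of $2^{-j}\nabla v_j$. Being convolutions of two $L^2$ functions, $w$ and all its derivatives are continuous and tend to $0$ at infinity. Moreover $\chi_{j-2}*w=0$, because $\widehat\zeta(\xi)=0$ for $|\xi|\le\frac12$.

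Fix $z\in\R^n$ and let $\varphi=\zeta_j(z-\cdot)$. Substituting $y=x+h$ and expanding the product, we find
$$\E_A(v,\varphi)=\int K(h)\int(v(x)-v(x+h))(\varphi(x)-\varphi(x+h))\,dx\,dh=\int K(h)\,\delta_hw(z)\,dh=L_Aw(z).$$
Since $|\zeta_j|+2^{-j}|\nabla\zeta_j|\le C\rho_j$, we may apply Lemma \ref{diff} to $\zeta_j$. By \eqref{hyp} and the symmetry of $F$,
\begin{align*}
|L_Aw(z)|&\le C\,2^{js}\iint\frac{F(x,y)}{|x-y|^s}\,\kappa_j(x-y)\big(\rho_j(z-x)+\rho_j(z-y)\big)\,dy\,dx+C(\rho_j*|f|)(z)\\
&\le C\,2^{js}W_j(z).
\end{align*}
Proposition \ref{key} now gives $|w|\le C2^{-js}W_j$, which proves \eqref{block}.

\emph{Step 3: summation.} The partial sums $v_0+\dots+v_J=\chi_J*v$ converge to $v$ in $L^2$, and hence almost everywhere along a subsequence. By \eqref{block} and Lemma \ref{diff}, for all $x\ne y$ outside a null set,
$$\frac{|v(x)-v(y)|}{|x-y|^{n+s}}\le C\sum_{j\ge0}\kappa_j(x-y)\,(W_j(x)+W_j(y)).$$
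We square this and use the Cauchy--Schwarz inequality with the first bound in \eqref{sums} to get
$$\frac{(v(x)-v(y))^2}{|x-y|^{n+2s}}\le C\sum_{j\ge0}\kappa_j(x-y)\,\big(W_j(x)^2+W_j(y)^2\big).$$
Integration in $y$ yields
$$(\nabla^sv)^2\le C\sum_{j\ge0}\big(W_j^2+\kappa_j*W_j^2\big)\qquad\text{almost everywhere}.$$
The asserted estimate follows from Lemma \ref{dual} with $q=p/2$ and \eqref{Wj}. Then $v\in H^{s,p}(\R^n)$ by Theorem \ref{spaces}(i).
\end{proof}

\section{Proofs of the main results}

Since $1/q_\star=\min\{1/q+s/n,\,1/2\}$, the sequence $p,\ p_\star,\ (p_\star)_\star,\dots$ reaches $2$ after finitely many steps. To pass from the exponent $2$ to the exponent $p$, it is therefore enough to pass from $q_\star$ to $q$ for every $q\in(2,p]$. We begin with the sharper form of Theorem \ref{local}.

\begin{thm}\label{sharp}
Let $\Omega\subset\R^n$ be open and $2<p<\infty$. Suppose that $b\in L^\infty_{loc}(\Omega)$, $f\in L^{p_\star}_{loc}(\Omega)$ and $g_i\in H^{s,p}_{loc}(\Omega|\R^n)$. If $u\in H^s_{loc}(\Omega|\R^n)$ satisfies \eqref{weak} for all $\varphi\in C_c^\infty(\Omega)$, then
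$$u\in H^{s,p}_{loc}(\Omega|\R^n)\cap H^{s,p}_{loc}(\Omega)\cap W^{s,p}_{loc}(\Omega).$$
\end{thm}

\begin{proof}
By Lemma \ref{cut} and Theorem \ref{spaces}(iii), we know that $u\in H^{s,2}_{loc}(\Omega)$ and only have to show that $u\in H^{s,p}_{loc}(\Omega)$. So let $q\in(2,p]$ and assume that $u\in H^{s,q_\star}_{loc}(\Omega)$. Theorem \ref{spaces}(ii), Lemma \ref{cut} and the hypotheses give
\begin{equation}\label{known}
u,\ \nabla^sg_i\in L^q_{loc}(\Omega),\qquad \nabla^su,\ f-bu\in L^{q_\star}_{loc}(\Omega).
\end{equation}
Let $\eta\in C_c^\infty(\Omega)$ have support $S$. Then $\eta u\in H^s(\R^n)\cap L^q(\R^n)$, and we check that Theorem \ref{main} applies to $\eta u$ with the exponent $q$. Constants may now depend on $\eta$.

Abbreviate $[w]=w(x)-w(y)$ and $Q=\sum_iD_i(x,y)[g_i]$. Given a Schwartz function $\varphi$, we test \eqref{weak} with $\eta\varphi$ and obtain
$$\E_A(\eta u,\varphi)=\iint T\,d\mu+\int_S(f-bu)\eta\varphi,\qquad T=A\big([\eta u][\varphi]-[u][\eta\varphi]\big)+Q[\eta\varphi].$$
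The function $T$ is symmetric in $(x,y)$ and vanishes unless $x\in S$ or $y\in S$. Hence $\iint|T|\,d\mu\le2\iint_{S\times\R^n}|T|\,d\mu$. The product rule $[\eta w]=\eta(y)[w]+w(x)[\eta]$, used for $w=u$ and $w=\varphi$, gives
$$T=\big(A\,u(x)[\eta]+\eta(y)Q\big)[\varphi]+\big(Q-A[u]\big)[\eta]\,\varphi(x).$$
In the second term we apply the Cauchy--Schwarz inequality in $y$ and use that $\nabla^s\eta$ is bounded. With $u_S=\mathbf 1_S|u|$, it follows that $\eta u$ satisfies \eqref{hyp} with the data
\begin{align*}
F(x,y)&=C\big(u_S(x)+u_S(y)\big)\,|[\eta]|+C\,\mathbf 1_S(x)\mathbf 1_S(y)\sum_{i=1}^m|[g_i]|,\\
\widetilde f&=C\,\mathbf 1_S\Big(|f-bu|+\nabla^su+\sum_{i=1}^m\nabla^sg_i\Big).
\end{align*}
Here $F$ is symmetric, and $\widetilde f\in L^{q_\star}(\R^n)$ by \eqref{known}. The function $\omega(h)=\min\{1,|h|^2\}|h|^{-n-2s}$ is integrable, and
$$(\mathcal NF)^2\le C\Big(u_S^2+\omega*u_S^2+\mathbf 1_S\sum_{i=1}^m(\nabla^sg_i)^2\Big).$$
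By \eqref{known} and Young's inequality, the right-hand side lies in $L^{q/2}(\R^n)$. So Theorem \ref{main} yields $\eta u\in H^{s,q}(\R^n)$. As $\eta$ was arbitrary, $u\in H^{s,q}_{loc}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{spaces}(i) we have $g_i\in H^{s,p}_{loc}(\Omega|\R^n)$, so Theorem \ref{sharp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We know that $u\in H^{s,2}(\R^n)$. Let $q\in(2,p]$ and assume that $u\in H^{s,q_\star}(\R^n)$. Then $u\in L^q(\R^n)$ by Theorem \ref{spaces}(ii), and $f-bu\in L^{q_\star}(\R^n)$ because $2\le q_\star\le p_\star$. By \eqref{weak}, $u$ satisfies \eqref{hyp} with the data $F(x,y)=\Lambda\sum_i|g_i(x)-g_i(y)|$ and $f-bu$. Theorem \ref{spaces}(i) gives
$$\mathcal NF\le\Lambda\sum_{i=1}^m\nabla^sg_i\in L^2(\R^n)\cap L^p(\R^n)\subset L^q(\R^n),$$
so $u\in H^{s,q}(\R^n)$ by Theorem \ref{main}. After finitely many steps we reach $u\in H^{s,p}(\R^n)\subset W^{s,p}(\R^n)$.
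\end{proof}

\begin{remarkb}
Step 2 in the proof of Theorem \ref{main} uses that $L_A$ commutes with convolutions. The argument therefore does not cover the nonlinear equations of \cite{Nowak2}, to which the method of \cite{Nowak} does extend. Also, \eqref{damp} relies on the heavy tail of the kernel, and we make no claim that the constants stay bounded as $s\to1$.
\end{remarkb}

\begin{thebibliography}{99}

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{L\'evy processes and Fourier multipliers}, J. Funct. Anal. \textbf{250} (2007), 197--213.

\bibitem{BWZ} U. Biccari, M. Warma and E. Zuazua, \emph{Local elliptic regularity for the Dirichlet fractional Laplacian}, Adv. Nonlinear Stud. \textbf{17} (2017), 387--409.

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. \textbf{250} (2014), 242--284.

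\bibitem{BLS} L. Brasco, E. Lindgren and A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. \textbf{338} (2018), 782--846.

\bibitem{CP} L. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, \emph{Supercritical SDEs driven by multiplicative stable-like L\'evy processes}, Trans. Amer. Math. Soc. \textbf{374} (2021), 7621--7655.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{DJK} H. Dong, P. Jung and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.

\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. \textbf{262} (2012), 1166--1199.

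\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{KYZ} P. Koskela, D. Yang and Y. Zhou, \emph{Pointwise characterizations of Besov and Triebel--Lizorkin spaces and quasiconformal mappings}, Adv. Math. \textbf{226} (2011), 3579--3621.

\bibitem{Li} D. Li, \emph{On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities}, Math. Res. Lett. \textbf{20} (2013), 933--945; arXiv:1212.0183.

\bibitem{LWZ} Z. Li, L. Wang and C. Zhou, \emph{$H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form}, arXiv:2611.07606.

\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calderon-Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. \textbf{383} (2021), 107692.

\bibitem{Nowak} S. Nowak, \emph{$H^{s,p}$ regularity theory for a class of nonlocal elliptic equations}, Nonlinear Anal. \textbf{195} (2020), 111730; arXiv:1906.06190.

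\bibitem{Nowak2} S. Nowak, \emph{Higher integrability for nonlinear nonlocal equations with irregular kernel}, arXiv:2008.05356.

\bibitem{Stein61} E. M. Stein, \emph{The characterization of functions arising as potentials}, Bull. Amer. Math. Soc. \textbf{67} (1961), 102--104.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. \textbf{301} (2011), 105--129.

\end{thebibliography}

\end{document}
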